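\documentclass{amsproc}
\usepackage{amscd,amssymb}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\M}{{\overline{\mathcal M}}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\MU}{{\bf MU}}
\newcommand{\Td}{{\rm Td}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\st}{{\rm st}}
\newcommand{\pt}{{\rm pt}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\begin{document}

\title{Splitting in quantum cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short proof of Morava's splitting theorem
for Gromov-Witten classes in rational complex cobordism, for all smooth
projective varieties and all genera, and deduce that his quantum
product is associative and unital. Morava describes the orientation of
these classes in two ways, which are inequivalent. With one the theorem
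holds as stated. With the other it is false, and we prove a corrected
formula.\end{abstract}

\maketitle

\section*{Introduction}

Morava's field theory with values in spectra \cite{Mo} can be built on
one remark about curves: if a prestable curve has a single node, and
that node survives stabilization, then the curve was already stable.
From this we deduce his splitting theorem \cite[Prop.\ 2.1]{Mo} and his
quantum ring spectrum \cite[Cor.\ 2.2]{Mo}. We do not need his standing
hypothesis that the Gromov-Witten maps are local complete
intersections.

The statement requires care, because a cobordism class depends on an
orientation. In \cite[\S\S 2.4, 2.5]{Mo} the orientation is given
explicitly, by the index bundle of the map and the tangent lines at the
forgotten points. We call this the {\it index orientation}. In
\cite[\S\S 2.1, 2.3]{Mo} it comes from the tangent complex of the moduli
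space, and we call this the {\it tangent orientation}. The two are
treated there as equal, but they differ along the boundary. For the
index orientation we prove both results as they are stated. For the
tangent orientation both are false as stated. In that case we prove
them with the inverse of the bilinear form replaced by an explicit
kernel, and show that no constant kernel would give the splitting
formula.

Section 1 defines the classes and lists the facts about Gysin maps that
we quote. No axiom of Gromov-Witten theory is assumed. The splitting
theorem is proved in \S 2.1, the ring spectrum is constructed in
\S 2.2, and the tangent orientation is treated in \S 2.3. The
counterexamples are in an appendix.

Cobordism-valued invariants were proposed by Kontsevich
\cite[\S 1.5]{Ko}. The difficulty in splitting them is that the stable
maps lying over a boundary divisor form a reducible space, whose
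cobordism class is not the sum of the classes of its components. The
sketch in \cite{Mo} assumes that it is. Givental \cite{Gi} and Lee
\cite{Le} found the correction in $K$-theory, by inclusion and exclusion
over chains of rational curves. The results closest to ours are those of
Coates and Givental \cite{CG1} and of Abouzaid, McLean and Smith
\cite{AMS}. The former (see also \cite{To}) express the potential of
rational quantum cobordism through the cohomological one, using
Riemann-Roch on the universal curve and quantized quadratic
Hamiltonians. The latter prove splitting at separating nodes, and
associativity, by expanding the formal group law over the strata of a
normal crossing divisor. They leave self-gluing aside because of its
combinatorics. Their results concern symplectic manifolds and theories
with torsion, and do not follow from ours.

The proof below examines only curves with at most one node. It uses no
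graph sums, deeper strata, forgetful maps between spaces of stable maps,
or quantization, and it treats both kinds of gluing at once. Its
ingredients are known. The two steps of \S 2.1 are pared-down forms of
Behrend's arguments for cutting and contracting an edge \cite{Be}; for
the derived form of the first see \cite[\S 5]{PY}. Twisting by a
multiplicative class of an index bundle is familiar from \cite{CG2}. The
comparison of cotangent lines in \S 2.3, and its use to eliminate
descendants, are due to Kontsevich and Manin \cite{KM}. What we add is
the observation that these suffice in cobordism, and the resulting
formula for the kernel.

\section{Notation and conventions}

\subsection{} Let $V$ be a smooth projective variety of complex
dimension $d$. As in \cite{Mo}, $\Lambda$ is spanned over $\Q$ by
monomials $\alpha v^{k}$ of degree $2\langle c_{1}(V),\alpha\rangle+2k$,
where $\alpha\in H_{2}(V,\Z)$ and $k\in\Z$. Fix an ample class $\omega$
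and give $\alpha v^{k}$ the {\it weight}
$\langle\omega,\alpha\rangle+k$. Let $R$ be the graded ring of
homogeneous series in the monomials of nonnegative weight, with
coefficients in $MU^{*}(\pt)\otimes\Q$ and finitely many terms of each
weight. Then $R[v^{-1}]$ is the Novikov completion of
$MU^{*}(\pt)\otimes\Lambda$. We write $\MU_{\Lambda}$ for the
corresponding ring spectrum, and $\MU_{\Lambda}(V)$ for
$F(V^{+},\MU_{\Lambda})$. These spectra are rational, so homotopy classes
of maps between them are just graded linear maps of homotopy groups.

\subsection{} The Chern-Dold character identifies $MU^{*}_{\Lambda}(B)$
with $H^{*}(B,\Q)\otimes R[v^{-1}]$ for a finite complex $B$. Let
$\exp_{F}$ be the exponential of the formal group law $F$ of cobordism,
and let $\Td$ be the multiplicative class with
$\Td(L)=c_{1}(L)/\exp_{F}c_{1}(L)$ for a line bundle $L$. By the
topological Riemann-Roch theorem \cite{Dy}, a proper complex-oriented
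map of manifolds $\varphi:Z\to B$ with stable normal bundle $-T$ has
cobordism class
$$\varphi_{*}(\Td(T)\cap[Z])\;.$$
The same formula defines the rational cobordism class of a cycle $[Z]$
on a stack, oriented by a $K$-theory class $T$.

Put $\cH=H^{*}(V,\Q)\otimes R$, and let $\delta:V\to V^{2}$ be the
diagonal. The Poincar\'e pairing of cobordism and its inverse tensor are
$$b(x_{1},x_{2})=\int_{V}x_{1}x_{2}\,\Td(T_{V})\;,\qquad
\Delta=\delta_{*}(\Td(T_{V})^{-1})\in\cH\otimes_{R}\cH\;.$$
Morava's form is $b_{V}=v^{d}b$. Koszul signs are understood throughout.

\subsection{} Chow groups have rational coefficients \cite{Kr}. A
representable morphism $\varphi:Z\to B$ of derived stacks is {\it
quasi-smooth} if its relative tangent complex is perfect of amplitude
$[0,1]$. It then induces a perfect obstruction theory on the underlying
classical stacks, compatibly with composition \cite[\S 1]{STV}. For
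stacks of finite type with affine stabilizers, there are therefore Gysin
maps
$$\varphi^{!}:A_{*}(B')\to A_{*}(Z\times_{B}B')\;,$$
one for each $B'\to B$, with the following properties
\cite[\S\S 3, 4]{Ma}, \cite[\S 7]{BF}. They are compatible with base
change, composition and products. They commute with one another, with
Chern classes, and with pushforward along finite maps or along proper
maps of Deligne-Mumford stacks. For smooth maps and regular local
embeddings they are the usual pullbacks.

We use two further facts about derived stacks. The derived stack of maps
$u$ from the fibers of a flat proper family of curves $\pi:C\to B$ to $V$
is quasi-smooth over $B$, with relative tangent complex
$R\pi_{*}u^{*}T_{V}$ \cite[\S 2.2]{STV}. A morphism which is an
isomorphism on classical stacks and on cotangent complexes is an
equivalence \cite[\S 2.2.2]{TV}.

\subsection{} A {\it type} is a finite list of pairs $(g,n)$, giving the
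genus and the marked points of each connected component of a curve. It
is {\it stable} if $2g-2+n>0$ for each pair. The only unstable pair we
shall use is $(0,2)$. We recall the basic facts about curves
\cite{Be,Kn}.

The stack $\fM$ of prestable curves of a given type is smooth, and the
curves with $m$ nodes have codimension $m$. For a stable type the stable
curves form a dense open substack $\M$, and stabilization is a
retraction $\st:\fM\to\M$. Let $L_{a}$ be the cotangent line at the
marked point $a$. Gluing two marked points, which we call $+$ and $-$,
defines a finite unramified map
$$\xi:\fM'\to\fM$$
with normal bundle $(L_{+}\otimes L_{-})^{-1}$. Primes will always refer
to the type before gluing. If that type is stable, then
$\xi^{-1}(\M)=\M'$, and the restriction $\mu:\M'\to\M$ of $\xi$
satisfies $\st\circ\xi=\mu\circ\st$.

Let $X$ be the stack of triples $(C,u,S)$ with finite automorphism
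group, where $C$ is a curve in $\fM$, $u:C\to V$ is a map, and $S$ is a
finite {\it unordered} set of smooth unmarked points of $C$. The part
$X_{\alpha,k}$ on which $u$ has degree $\alpha$ and $S$ has $k$ elements
is a proper Deligne-Mumford stack \cite{BM}. For the type $(g,n)$ it is
the quotient of $\M_{g}^{n+k}(V,\alpha)$ by the permutations of the last
$k$ points. Let
$$\rho:X\to\fM$$
forget $u$ and $S$ {\it without contracting anything}. Over $\fM$, the
stack $X$ is open in the product of a mapping stack and a smooth
configuration space. This gives it a derived structure for which $\rho$
is quasi-smooth, with relative tangent complex
$$E=R\pi_{*}u^{*}T_{V}\oplus\bigoplus_{\sigma\in S}T_{\sigma}C\;.$$
Each $X_{\alpha,k}$ lies over an open substack of $\fM$ of finite type,
so \S 1.3 applies. We put
$$[X]=\rho^{!}[\fM]\;,$$
with the convention that the part supported on $X_{\alpha,k}$ is
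multiplied by $\alpha v^{k}$. Since forgetting points on prestable
curves is smooth, this class lifts to the usual virtual class of
$\M_{g}^{n+k}(V,\alpha)$. The quotient by permutations supplies Morava's
divided power $v^{k}/k!$.

\subsection{} For a stable type let $p=\st\circ\rho:X\to\M$, and let
$\ev:X\to V^{n}$ be evaluation at the marked points. The Gromov-Witten
class with the {\it index orientation} is
$$\tau_{g}^{n}=v^{-d(n+g-1)}\,(p,\ev)_{*}
\bigl(\Td(E-\ev^{*}T_{V^{n}})\cap[X]\bigr)
\in MU^{0}_{\Lambda}(\M_{g}^{n}\times V^{n})\;.$$
We also view it as a homotopy class
$\M_{g}^{n}\to\MU_{\Lambda}(V^{n})$. The two summands of $E$ are the
bundles of \cite[\S 2.5]{Mo} and \cite[\S 2.4]{Mo}.

The tangent complex of $X$ has class $T_{X}=E+\rho^{*}T_{\fM}$. The class
$\tilde\tau_{g}^{n}$ with the {\it tangent orientation} is defined by
the same formula, with $T_{X}-p^{*}T_{\M}$ in place of $E$. When
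$(p,\ev)$ is a local complete intersection morphism of the expected
dimension, $[X]$ is the ordinary fundamental cycle and this is the
orientation given by its normal bundle.

\section{The field theory and its product}

\subsection{} We begin with the index orientation.\medskip

\noindent{\sc Proposition} 2.1: For every $V$ and $s\geq1$, and all
stable pairs $(g,r+s)$ and $(h,s+t)$, the diagram
$$\begin{CD}
\M_{g}^{r+s}\wedge\M_{h}^{s+t} @>\mu_{s}>> \M_{g+h+s-1}^{r+t}\\
@VV{\tau\wedge\tau}V @VV{\tau}V\\
\MU_{\Lambda}(V^{r+s})\wedge\MU_{\Lambda}(V^{s+t})
@>b_{V}^{s}>> \MU_{\Lambda}(V^{r+t})
\end{CD}$$
is homotopy commutative. Here the moduli spaces have disjoint
basepoints, $\mu_{s}$ glues $s$ pairs of points, and $b_{V}^{s}$ contracts
the corresponding pairs of factors. The same holds for gluing two points
of one curve.\medskip

\noindent{\it Proof}: For a stable type with $n$ marked points, and
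$x\in\cH^{\otimes n}$, put
$$\langle x\rangle=p_{*}(\Td(E)\,\ev^{*}x\cap[X])\in
H^{*}(\M,\Q)\otimes R\;.$$
This is multiplicative under disjoint union. For a connected type it is
the result of pairing $v^{d(n+g-1)}\tau_{g}^{n}$ with $x$ by means of $b$.
Each gluing lowers the sum of the numbers $n+g-1$ by one, which accounts
for the factor $v^{d}$ in $b_{V}$. Since $b$ is nondegenerate with
inverse $\Delta$, it suffices to prove that
\begin{equation}\label{split}
\mu^{*}\langle x\rangle=\langle x\otimes\Delta\rangle'
\end{equation}
for a single gluing $\mu:\M'\to\M$ of arbitrary stable types. We compute
both sides on the derived fiber product
$$N=X\times_{\fM}\fM'\;,\qquad [N]=\rho^{!}[\fM']\;.$$
Let $j:N\to X$ be the projection, and let $i:N\to X'$ cut the curve at
the chosen node.\smallskip

{\it Step 1: cutting.} A map from the glued curve is a map from the cut
curve taking equal values at $+$ and $-$. Cutting changes neither the
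possible sets $S$ nor the stability of a triple. Thus
$N\to X'\times_{V^{2}}V$ is an isomorphism of classical stacks. If $\nu$
is the map from the cut curve to the glued one, the exact sequence
$$0\to u^{*}T_{V}\to\nu_{*}\nu^{*}u^{*}T_{V}\to
u^{*}T_{V}|_{\rm node}\to0$$
identifies $j^{*}E$ with the fiber of $i^{*}E'\to i^{*}\ev_{+}^{*}T_{V}$.
That fiber is the tangent complex of $X'\times_{V^{2}}V$ over $\fM'$, so
the two derived stacks are equivalent. Hence $[N]=\delta^{!}[X']$, and
$j^{*}E=i^{*}(E'-\ev_{+}^{*}T_{V})$ in $K$-theory. The projection
formula gives
\begin{equation}\label{cut}
i_{*}(j^{*}\Td(E)\cap[N])=\Td(E')\,(\ev_{+},\ev_{-})^{*}\Delta\cap[X']\;.
\end{equation}
This step does not require the types to be stable.\smallskip

{\it Step 2: restricting to the boundary.} Put
$$\fP=\fM\times_{\M}\M'\;,\qquad\lambda=(\xi,\st):\fM'\to\fP\;.$$
The map $\lambda$ is finite because $\xi$ and $\mu$ are. In \'etale
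charts $\mu$ is the inclusion of a smooth divisor, whose equation does
not vanish at smooth curves. So $\fP$ is locally a Cartier divisor in
$\fM$, and $\mu^{!}[\fM]=[\fP]$.

A generic point of $\fP$ has codimension one in $\fM$, so it is a curve
with at most one node. Its stabilization is nodal. Contracting a
component removes a node, so nothing has been contracted and the curve
is stable. Thus the part of $\fP$ lying over the open substack
$\M\subset\fM$ is dense. Over that substack $\lambda$ is the identity map
of $\M'$, which is dense in $\fM'$. Therefore
$\lambda_{*}[\fM']=[\fP]$. If $l:N\to X\times_{\M}\M'$ is the base change
of $\lambda$, it follows that
\begin{equation}\label{boundary}
\mu^{!}[X]=\rho^{!}\mu^{!}[\fM]=\rho^{!}\lambda_{*}[\fM']=l_{*}[N]\;.
\end{equation}

Now cap (\ref{boundary}) with $\Td(E)$, push it forward to
$\M'\times V^{n}$, and pair its cohomology class with $x$. Using
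(\ref{cut}), we obtain
$$\mu^{*}\langle x\rangle
=p'_{*}i_{*}\bigl(j^{*}(\Td(E)\,\ev^{*}x)\cap[N]\bigr)
=\langle x\otimes\Delta\rangle'\;,$$
which is (\ref{split}).\hfill$\square$

\subsection{} The classes $\tau$ are equivariant under relabelling of
the marked points and multiplicative under disjoint union. By
(\ref{split}) they respect every composition of stable curves. So
$(\tau,\MU_{\Lambda}(V),b_{V})$ is a generalized topological field
theory in the sense of \cite[\S 2.2]{Mo}. Its product $*$ is obtained by
applying $b_{V}$ to two factors of $\tau_{0}^{3}$. The powers of $v$
cancel, leaving
$$b(x_{1}*x_{2},x_{3})=\langle x_{1}\otimes x_{2}\otimes
x_{3}\rangle_{0,3}\;.$$

\noindent{\sc Corollary} 2.2: The product $*$ makes $\MU_{\Lambda}(V)$ a
homotopy commutative and homotopy associative ring spectrum. It has a
unit.\medskip

\noindent{\it Proof}: By \S 1.1 it suffices to check this on $\cH$.
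Commutativity follows from the symmetry of $\tau_{0}^{3}$. By
(\ref{split}), $b((x_{1}*x_{2})*x_{3},x_{4})$ is the restriction of
$\langle x_{1}\otimes\dots\otimes x_{4}\rangle_{0,4}$ to a boundary point
of $\M_{0}^{4}$. That space is connected, so the restriction is
independent of the point and is graded symmetric in the four arguments.
Together with commutativity this gives associativity.

For the type $(0,3)$, the part of $X$ of weight zero is $V$, and $E=T_{V}$
there. So $*$ is the cup product modulo terms of positive weight. Since
$R$ is complete, $x\mapsto1*x$ is bijective. Choose $e$ with $1*e=1$.
Then $e*(1*x)=(e*1)*x=1*x$ for every $x$, so $e$ is a
unit.\hfill$\square$\medskip

This is the unit suggested in \cite[\S 2.3]{Mo}.

\subsection{} For the tangent orientation the normal bundle of the
gluing map also contributes. Put
$$\psi_{a}=c_{1}(L_{a})\;,\qquad\bar\psi_{a}=\st^{*}c_{1}(L_{a})\;,\qquad
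\theta(z)=\frac{-z}{\exp_{F}(-z)}\;,$$
so that this normal bundle has Todd class $\theta(\psi_{+}+\psi_{-})$. We
use the same symbols for the pullbacks to $X$ and the restrictions to
$\M$.

Let $Y$ be the stack $X$ of type $(0,2)$, with marked points $a$ and $-$.
Define operators on $\cH[[y,z]]$ by
\begin{align*}
(Df)(y,z)&=\Td(T_{V})^{-1}\,\ev_{-*}\bigl(\Td(T_{Y})\,
\theta(y+\psi_{-})\,\ev_{a}^{*}f(\psi_{a},z)\cap[Y]\bigr)\;,\\
(\partial f)(y,z)&=\frac{f(y,z)-f(z,z)}{y-z}\;.
\end{align*}
The classes $\psi$ are nilpotent on each $Y_{\alpha,k}$, so $D$ is well
defined. It raises weight, because $Y_{0,0}$ is empty. Hence the series
$$\Pi f=\sum_{m\geq0}\bigl((D\partial)^{m}f\bigr)\big|_{y=z}\in\cH[[z]]$$
converges. Let $\Pi_{+}$ and $\Pi_{-}$ denote $\Pi$ acting on the two
factors of $\cH\otimes\cH$, in the variables $(y_{+},z_{+})$ and
$(y_{-},z_{-})$. Define
$$K(z_{+},z_{-})=\theta(z_{+}+z_{-})^{-1}\,
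\Pi_{+}\Pi_{-}\bigl(\theta(y_{+}+y_{-})\Delta\bigr)\;.$$
This kernel is symmetric, and it equals $\Delta$ modulo terms of positive
weight. So $K(0,0)$ is the inverse of a nondegenerate symmetric form
$\tilde b$ on $\cH$. Finally, the correlators of $\tilde\tau$ are
$$\lla x\rra=\Td(T_{\M})^{-1}\,p_{*}(\Td(T_{X})\,\ev^{*}x\cap[X])\;.$$

\noindent{\sc Proposition} 2.3: For every $V$ and every gluing
$\mu:\M'\to\M$ of stable types,
$$\mu^{*}\lla x\rra=\lla x\otimes K(\bar\psi_{+},\bar\psi_{-})\rra'\;.$$
The product defined by $\tilde b(x_{1}\mathbin{\tilde*}x_{2},x_{3})=
\lla x_{1}\otimes x_{2}\otimes x_{3}\rra_{0,3}$ makes $\MU_{\Lambda}(V)$ a
homotopy commutative and homotopy associative ring spectrum with
unit.\medskip

\noindent{\it Proof}: We allow a series $f\in\cH[[y,z]]$ to be inserted
in a correlator at a marked point $a$, where it stands for
$\ev_{a}^{*}f(\psi_{a},\bar\psi_{a})$. Since
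$\xi^{*}T_{\fM}=T_{\fM'}+(L_{+}\otimes L_{-})^{-1}$, equation (\ref{cut})
gives
\begin{equation}\label{cut2}
i_{*}(j^{*}\Td(T_{X})\cap[N])=\Td(T_{X'})\,\theta(\psi_{+}+\psi_{-})\,
(\ev_{+},\ev_{-})^{*}\Delta\cap[X']\;.
\end{equation}
Likewise $\mu^{*}\Td(T_{\M})=\Td(T_{\M'})\,
\theta(\bar\psi_{+}+\bar\psi_{-})$. So (\ref{boundary}) yields
$$\mu^{*}\lla x\rra=\theta(\bar\psi_{+}+\bar\psi_{-})^{-1}\,
\lla x\otimes\theta(y_{+}+y_{-})\Delta\rra'\;.$$
Write $f_{1}\sim f_{2}$ if $f_{1}$ and $f_{2}$ give the same correlator
when inserted at a marked point of any stable type, whatever is inserted
at the other points. It remains to show that $f\sim\Pi f$.

Fix a marked point $a$, and now let $\xi:\fM\times\fM_{0}^{2}\to\fM$ be
the gluing which attaches a rational tail carrying $a$. In the first
factor the point $a$ is renamed $+$, and the second factor has the points
$a$ and $-$. We claim that
\begin{equation}\label{psi}
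(\psi_{a}-\bar\psi_{a})\cap[\fM]=\xi_{*}[\fM\times\fM_{0}^{2}]\;.
\end{equation}
The contraction of a curve to its stabilization induces a map
$\st^{*}L_{a}\to L_{a}$, which is invertible unless $a$ lies on a
contracted component. We may compute its divisor of zeros on the curves
with at most one node. There it vanishes exactly when $a$ is the only
marked point on a rational tail, and $\xi$ maps the pairs of smooth curves
isomorphically onto this locus. A family transverse to the locus is
obtained by blowing up $C\times{\mathbb A}^{1}$ at $(a,0)$ and taking the
proper transforms of the marked sections. If $\zeta$ is a coordinate on
$C$ at $a$ and $\epsilon$ is the coordinate on ${\mathbb A}^{1}$, then
$\zeta'=\zeta/\epsilon$ is a fiber coordinate along the new section $a$.
On the fibers $d\zeta=\epsilon\,d\zeta'$, so the zero is simple. This
proves (\ref{psi}).

Applying $\rho^{!}$ gives $(\psi_{a}-\bar\psi_{a})\cap[X]=j_{*}[N]$. For
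this gluing $X'=X\times Y$. Stabilization contracts the tail, so on $N$
the map to $\M$, the classes $\bar\psi$, and the insertions at the other
marked points all come from the factor $X$. Use (\ref{cut2}) and
integrate over $Y$. By the definition of $D$, the result is
$$(y-z)f\sim Df\;.$$
Consequently
$$f=f|_{y=z}+(y-z)\partial f\sim f|_{y=z}+D\partial f\;.$$
Repeat this with $D\partial f$ in place of $f$. The weight of the
remainder tends to infinity, so $f\sim\Pi f$, and the splitting formula
follows.

The classes $\bar\psi$ vanish on $\M_{0}^{3}$, so at the boundary of
$\M_{0}^{4}$ the kernel is $K(0,0)$. The proof of Corollary 2.2 now
applies with $\tilde b$ in place of $b$.\hfill$\square$

\section{A question}

\subsection{} Rational coefficients let us write a cobordism class as a
cycle capped with a characteristic class, and an identity between cycles
can be checked at generic points. This is not available for the theories
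of \cite{AMS}, or for the integral invariants of Abouzaid and Bai
\cite{AB}. Do those invariants nevertheless split, at nonseparating nodes
as well as separating ones, through a single kernel like $K$?

\section*{Appendix: why the tangent orientation needs a kernel}

Let $V$ be a point. The coefficient of $v$ in $\tilde\tau_{0}^{n}$ is the
class of the universal curve $\M_{0}^{n+1}\to\M_{0}^{n}$, whose general
fiber is $\CP^{1}$. Thus $\tilde\tau_{0}^{3}$, which is the constant $q$ of
\cite[Cor.\ 2.3]{Mo}, and the restriction of $\tilde\tau_{0}^{4}$ to a
point are both of the form $1+[\CP^{1}]v+O(v^{2})$. The diagram of
Proposition 2.1 would make the second the square of the first. So it does
not commute for $\tilde\tau$, although all the moduli stacks are smooth.

No other bilinear form repairs it. For a point we have
$Df=v\,\theta(y)f(0,z)+O(v^{2})$. Putting $w_{\pm}=\exp_{F}(-z_{\pm})$, we
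find
\begin{align*}
K&=1+v\,\frac{F(w_{+},w_{-})-w_{+}-w_{-}}{w_{+}w_{-}}+O(v^{2})\\
&=1+v\bigl(-[\CP^{1}]+([\CP^{1}]^{2}-[\CP^{2}])(w_{+}+w_{-})
+\cdots\bigr)+O(v^{2})\;.
\end{align*}
The classes $\tilde\tau$ equal $1$ modulo $v$, so they are invertible. By
Proposition 2.3 the ratio of $\mu^{*}\tilde\tau_{0}^{5}$ to
$\tilde\tau_{0}^{4}\otimes\tilde\tau_{0}^{3}$ is $K(\bar\psi_{+},0)$. This
is not a constant, because $\bar\psi_{+}\neq0$ on $\M_{0}^{4}$ and
$[\CP^{1}]^{2}\neq[\CP^{2}]$.

The product $\circ$ made from $\tilde\tau_{0}^{3}$ and the uncorrected form
$b_{V}$ need not be associative, as one expects from \cite{Gi} and
\cite[\S 6]{AMS}. Take $V=\CP^{1}$, let $Q$ be the monomial given by its
fundamental class, and work modulo $v$ and $Q^{2}$. Apply the Todd genus to
the coefficients, so that $\Td$ becomes the usual Todd class, and put
$\chi(x)=b(x,1)$. Then $\chi(1)=\chi(\eta)=1$, where $\eta$ is the class of
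a point. The map $\M_{0}^{3}(\CP^{1},1)\to(\CP^{1})^{3}$ is a birational
morphism of smooth projective varieties, so it pushes the Todd class
forward to the Todd class. Hence
$$x_{1}\circ x_{2}=x_{1}x_{2}+Q\,\chi(x_{1})\chi(x_{2})\;,$$
and therefore
$$(1\circ1)\circ\eta=\eta+Q+Q\eta\;\neq\;\eta+2Q=1\circ(1\circ\eta)\;.$$

\end{document}
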